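\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbb X}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\sss}{S^2\!\times\!S^2}
\newcommand{\cpone}{\C\mathrm P^1}
\newcommand{\cptwo}{\C\mathrm P^2}
\newcommand{\cptwobar}{\overline{\C\mathrm P}{}^2}
\newcommand{\Emb}{\operatorname{Emb}}

\title{A short route to stable isotopy of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Auckly, Kim, Melvin and Ruberman that many simply-connected $4$-manifolds contain infinitely many topologically isotopic, smoothly distinct spheres that become smoothly isotopic after one sum with $\sss$. The isotopy comes from using the simply-connected light bulb theorem twice, and we prove that theorem directly by general position. No corks, handle diagrams or Whitney moves are needed.
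\end{abstract}

\maketitle

\section{Introduction}

Since the work of Wall \cite{Wall2}, exotic behavior in simply-connected $4$-manifolds has been expected to disappear under repeated \emph{stabilization}, that is, connected sum with $\sss$. The general theory rarely says how many summands are needed. For knotted $2$-spheres, the first examples in which exactly one is needed were found by Auckly, Kim, Melvin and Ruberman \cite{AKMR}. The purpose of this paper is to give a simple proof of their main theorem.

Manifolds and spheres will be oriented, and maps and isotopies smooth unless they are called topological. Homology has integer coefficients.

\begin{definition}
Embedded $2$-spheres $S$ and $T$ in a $4$-manifold $X$ are \emph{$1$-stably isotopic} if they are isotopic in $X\cs\sss$, where the sum is formed away from $S\cup T$. They are \emph{strictly} so if they are not already isotopic in $X$. A \emph{dual} of $S$ is an embedded sphere with trivial normal bundle that meets $S$ transversely in exactly one point.
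\end{definition}

The examples lie in the manifolds $\X_{p,q}=p\,\cptwo\cs q\,\cptwobar$.

\begin{thm}\label{T:spheres}
Let $p\ge2$ be even and $q\ge5p-1$. Then $\X_{p,q}$ contains an infinite family $\{S_k\mid k\ge0\}$ of topologically isotopic spheres of self-intersection $+1$ that are pairwise strictly $1$-stably isotopic. Moreover, no diffeomorphism of $\X_{p,q}$ takes $S_j$ to $S_k$ for $j\ne k$.
\end{thm}

This contains Theorem A of \cite{AKMR}, which gives an infinite family when $p\ge4$ and $q\ge5p$, and a pair when $p=2$ and $q\ge9$. We do not revisit the theorems of that paper on links, diffeomorphisms and metrics.

Topologically isotopic but smoothly distinct spheres are easily obtained from classical facts about elliptic surfaces, by a recipe described in the introduction to \cite{AKMR}. The difficulty lies in the stable isotopy. It is supplied by the following result, which is the case of non-characteristic spheres in a later theorem of the same authors and Schwartz \cite{AKMRS}.

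\begin{thm}\label{T:stable}
Let $S$ and $T$ be homologous spheres with simply-connected complements in a closed simply-connected $4$-manifold $X$. If some class $\xi\in H_2(X)$ of even square satisfies $\xi\cdot[S]=1$, then $S$ and $T$ are $1$-stably isotopic.
\end{thm}

Our proof of Theorem \ref{T:stable} assumes only standard differential topology: transversality, Palais' disk theorem, and isotopy extension with parameters.

\subsection*{Two duals versus one}

In \cite{AKMR} the isotopy is found by following ribbon disks through handle diagrams of a blown-up cork; see also Akbulut \cite{Akbulut}. The simplest earlier proof known to us is that of \cite{AKMRS}. There finger moves, boundary twists and immersed Whitney moves produce an immersed sphere meeting each of $S$ and $T$ once. The Norman trick \cite{Norman} turns it into a common dual in $X\cs\sss$. The proof ends by quoting Gabai's light bulb theorem \cite{Gabai}, which says in particular that homologous spheres with a common dual in a simply-connected $4$-manifold are isotopic. Other proofs of Gabai's theorem have since been given by Schneiderman and Teichner \cite{ST}, using Whitney disks, and by Kosanovi\'c and Teichner \cite{KT1,KT2}, using Dax's theory of embedding spaces \cite{Dax}.

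We shorten both halves of this argument. First, there is no need to construct a common dual. The Norman trick, used as in \cite{AKMRS} but on each sphere separately, gives a dual $G_S$ of $S$ and a dual $G_T$ of $T$. These two spheres have a common dual for free, namely a factor $A$ of $\sss$:
\[
S\ \text{---}\ G_S\ \text{---}\ A\ \text{---}\ G_T\ \text{---}\ T .
\]
One use of the light bulb theorem moves $G_S$ to $G_T$, and a second then moves $S$ to $T$. The intersections of $G_S$ with $T$ never have to be examined.

Second, the required case of the light bulb theorem has a short direct proof, given in full in Section \ref{S:basic}. The idea of surgering the dual and passing to loops of $1$-manifolds is that of Kosanovi\'c and Teichner, who trace it to Cerf; compare Budney and Gabai \cite{BG}. The fact about loops that we need, Lemma \ref{L:circles}, is also known from Dax's theory \cite{Dax,Gabai2,Kos}. Here three linear homotopies take the place of that theory, and disks are allowed to swing about their boundary, so that no framings or half-disks appear. Thus the statements in this paper are known, or follow readily from \cite{AKMRS}. The contribution is the proof.

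\section{Some basic isotopies}\label{S:basic}

We will use two standard results, for a connected $4$-manifold $M$ without boundary. The \emph{disk theorem} says that any two embeddings $D^j\to M$ are ambiently isotopic, provided that $j<4$ or both preserve orientation \cite[Chapter 8]{Hirsch}. \emph{Isotopy extension with parameters} implies that the restriction map $\Emb(D^2,M)\to\Emb(S^1,M)$ between spaces of embeddings is a fibration \cite{Palais,Cerf}.

\subsection*{Loops of circles}

A loop in $\Emb(S^1,M)$ sweeps out a torus $S^1\times S^1\to M$.

\begin{lemma}\label{L:circles}
If $M$ is simply-connected, then any loop in $\Emb(S^1,M)$ that sweeps out a null-homologous torus is null-homotopic.
\end{lemma}

\begin{proof}
Since $\pi_1(M)=1$, the torus factors up to homotopy through $S^2$, and so is null-homotopic by the Hurewicz theorem. Hence the loop is the boundary of a smooth family of maps $\gamma_z\colon S^1\to M$, $z\in D^2$. Put this family in general position relative to $\partial D^2$.

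The equation $\gamma_z'(s)=0$ imposes four conditions on three variables, so each $\gamma_z$ is an immersion. The equation $\gamma_z(s)=\gamma_z(t)$, for $s\ne t$, imposes four conditions on four variables. Its solutions are therefore isolated, and they are finite in number since they cannot approach the diagonal $s=t$. Any further coincidence is avoided. Thus $\gamma_z$ is an embedding except at finitely many interior points $z$, where it has a single double point with independent tangent vectors. The given loop is a product of conjugates of small loops around these points, so it suffices to contract the small loop around one of them, say $z_0$.

Reparametrize $S^1=\R/2\pi\mathbb Z$ so that the double point is $\gamma_{z_0}(0)=\gamma_{z_0}(\pi)$. Any two immersed circles of this kind are ambiently isotopic. Indeed, near its double point each is a pair of coordinate axes in an oriented chart, so the disk theorem makes them agree in a small ball. What remains of each is a pair of arcs in the simply-connected complement of the ball, and homotopy implies isotopy for arcs in a $4$-manifold. Consequently there is a chart $\R\times\R\times\C$ in $M$ in which $\gamma_{z_0}$ is the planar figure eight
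\[
\gamma_{z_0}(s)=(\sin s,\ \sin 2s,\ 0).
\]

For $z$ on a small circle about $z_0$, write $\gamma_z=(a_z,b_z,w_z)$ in this chart. The plane curve $(a_z,b_z)$ is $C^1$-close to the figure eight. It is therefore an immersion with one crossing, at parameters $(s_z,t_z)$ close to $(0,\pi)$ that vary continuously with $z$. Since $\gamma_z$ is embedded, the complex number $\delta_z=w_z(s_z)-w_z(t_z)$ is nonzero. Now perform three straight-line homotopies:
\[
(a_z,\,b_z,\,w_z)\ \rightsquigarrow\ (a_z,\,b_z,\,\delta_z\cos s)\ \rightsquigarrow\ (\sin s,\,\cos s,\,\delta_z\cos s)\ \rightsquigarrow\ (\sin s,\,\cos s,\,0).
\]
Each passes through embeddings. During the first, the difference between the last coordinates at $s_z$ and $t_z$ remains a positive multiple of $\delta_z$, because $\cos s_z>\cos t_z$. During the second, the first coordinate stays $C^1$-close to $\sin s$, so the first and last coordinates already embed the circle. During the third, the first two coordinates do. The final curve is independent of $z$, so the small loop has been contracted.
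\end{proof}

\subsection*{Spheres with a common dual}

Here is the simply-connected case of Gabai's theorem.

\begin{proposition}\label{P:bulb}
Homologous spheres $R_0$ and $R_1$ with a common dual $G$ in a closed simply-connected $4$-manifold $Z$ are isotopic.
\end{proposition}

\begin{proof}
We turn the spheres into disks by surgery on $G$, move one disk to the other keeping the boundary fixed, and then close the disks up again.

\smallskip
\emph{From spheres to disks.} After isotopies near $G$, we may assume that $G=0\times S^2$ has a tubular neighborhood $\C\times S^2$ that meets both spheres in $\C\times\{v\}$. They induce the same orientation on this plane, as $R_0\cdot G=R_1\cdot G$. Form the surgered manifold $M$ by gluing $S^1\times\R^3$ to $Z-G$ via
\[
(e^{i\theta},ry)\ \longleftrightarrow\ (re^{i\theta},y),\qquad r>0,\ y\in S^2.
\]
Thus $M-c=Z-G$, where $c=S^1\times0$. The meridian of $G$ bounds a disk in $R_0-G$, so $Z-G$ is simply-connected, and hence so is $M$.

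The closure of $R_i-G$ in $M$ is an embedded disk $D_i$ with boundary $c$. After the common part of the disks is canceled, the cycle $D_1-D_0$ lies in $Z-G$, and it represents $[R_1]-[R_0]=0$ in $H_2(Z)$. The map $H_2(Z-G)\to H_2(Z)$ is injective, since $H_3(Z,Z-G)\cong H_1(G)=0$. Therefore $D_1-D_0$ is null-homologous in $M$.

\smallskip
\emph{Moving the disks.} Parametrize $D_0$ and $D_1$ by embeddings $d_0,d_1\colon D^2\to M$ that agree on $S^1$. The disk theorem joins them by a path of embeddings $d_t$. The boundaries $d_t|_{S^1}$ form a loop, and the track of $d_t$ is a homology between the torus swept out by this loop and $\pm(D_1-D_0)$. By Lemma \ref{L:circles} the loop is null-homotopic. Lifting a null-homotopy through the fibration $\Emb(D^2,M)\to\Emb(S^1,M)$, we deform the path, with its ends fixed, until $d_t|_{S^1}$ is independent of $t$. This gives a smooth family of embedded disks $D_t$ from $D_0$ to $D_1$, all bounded by $c$.

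\smallskip
\emph{From disks to spheres.} Along its boundary, the $\R^3$-component of $d_t$ vanishes and has nonzero inward derivative. So $(r,\theta)$ are coordinates on a collar of $c$ in $D_t$. By compactness there is an $\epsilon>0$ such that, for every $t$, the surface $D_t-c\subset Z-G$ meets $\{|z|\le\epsilon\}\times S^2$ exactly in the graph of a map
\[
v_t\colon\{z\in\C\mid 0<|z|\le\epsilon\}\longrightarrow S^2 .
\]
These maps vary smoothly with $t$, and $v_0$ and $v_1$ are constant with value $v$. Choose a smooth function $\lambda\colon[0,\epsilon]\to[0,1]$ that is $0$ near $0$ and $1$ near $\epsilon$, and put
\[
V_t(z)=v_{\lambda(|z|)\,t}(z).
\]
Then $V_t=v_t$ near $|z|=\epsilon$. Also $V_t=v$ near $z=0$, so $V_t$ extends smoothly over the origin. Replacing the graph of $v_t$ by that of $V_t$ gives an isotopy of embedded spheres $R'_t\subset Z$ with $R'_0=R_0$.

The sphere $R'_1$ differs from $R_1$ only in that the graph of the constant map $v$ has been replaced by the graph of $V_1$, which equals $v$ near $|z|=\epsilon$. Hence $[R'_1]=[R_1]\pm\deg(V_1)[G]$. But $[R'_1]=[R_0]=[R_1]$, and $[G]$ has infinite order because $G\cdot R_1=\pm1$. So $V_1$ has degree zero, and is homotopic to the constant map relative to a neighborhood of the boundary. The graphs of this homotopy form an isotopy from $R'_1$ to $R_1$.
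\end{proof}

\section{Spheres in blown-up elliptic surfaces}\label{S:elliptic}

For $n\ge1$ and odd $m\ge3$, let $E(n)_{2,m}$ be the result of logarithmic transforms of multiplicities $2$ and $m$ on the elliptic surface $E(n)$. We need the following classical facts, none of which concerns smooth isotopy.

\begin{enumerate}
\item[\bf a)] $E(n)_{2,m}$ is a minimal simply-connected K\"ahler surface of Kodaira dimension $1$. Its canonical class is $(2n-1)m-2$ times a primitive class \cite[\S3.3]{GS}.

\item[\bf b)] $E(n)_{2,m}\cs\cptwo$ is diffeomorphic to $\X_{2n,10n-1}$ (Moishezon and Mandelbaum \cite{Moishezon,Mandelbaum}).

\item[\bf c)] An orientation preserving diffeomorphism between K\"ahler surfaces of nonnegative Kodaira dimension preserves, up to sign, the pullback $K_{\min}$ of the canonical class of the minimal model (\cite[Theorem 1]{Brussee}; see also \cite{FM}).

\item[\bf d)] If $N$ is closed, simply-connected and indefinite, then every automorphism of the intersection form of $N\cs\sss$ is induced by a diffeomorphism \cite{Wall1}. This applies to $\X_{p,q}\cong\X_{p-1,q-1}\cs\sss$ when $p,q\ge2$.

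\item[\bf e)] Every isometry between the intersection forms of two closed simply-connected smooth $4$-manifolds is induced by a homeomorphism \cite{Freedman,FQ}. An orientation preserving self-homeomorphism of such a manifold that acts trivially on $H_2$ is topologically isotopic to the identity (\cite{Perron,Quinn}; see also \cite{GGHKP}).
\end{enumerate}

Let $h\in H_2(\X_{p,q})$ be the class of a line in the first $\cptwo$ summand.

\begin{proposition}\label{P:examples}
If $p\ge2$ is even and $q\ge5p-1$, then $h$ is represented by topologically isotopic spheres $S_k\subset\X_{p,q}$, $k\ge0$, with simply-connected complements, no two of which are related by a diffeomorphism of $\X_{p,q}$.
\end{proposition}

\begin{proof}
Put $n=p/2$ and
\[
Y_k=E(n)_{2,\,2k+3}\cs(q-5p+1)\,\cptwobar .
\]
By {\bf a)}, the class $K_{\min}$ of $Y_k$ has divisibility $(2n-1)(2k+3)-2$. These numbers are distinct, so by {\bf c)} no two of the $Y_k$ are orientation preservingly diffeomorphic. The numbers are also odd, so the $Y_k$ are not spin.

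By {\bf b)} there are diffeomorphisms $f_k\colon Y_k\cs\cptwo\to\X_{p,q}$. The form of $Y_k$ is odd and indefinite, with $b^+=p-1$ and $b^-=q$, and so is isomorphic to $h^\perp$. Using {\bf d)}, we may therefore choose $f_k$ to take $[\cpone]$ to $h$. Set $S_k=f_k(\cpone)$.

The complement of $S_k$ is a punctured copy of $Y_k$, and so is simply-connected. Blowing down $S_k$ gives $Y_k$. A diffeomorphism of $\X_{p,q}$ must preserve orientation, since $p\ne q$. If it took $S_j$ to $S_k$, it would thus induce an orientation preserving diffeomorphism $Y_j\to Y_k$, forcing $j=k$.

Finally, $f_j$ and $f_k$ identify $H_2(Y_j)$ and $H_2(Y_k)$ with $h^\perp$. By {\bf e)}, the resulting isometry is induced by a homeomorphism $Y_j\to Y_k$. We may assume that this matches the balls used to form the sums with $\cptwo$, by the topological disk theorem (a consequence of the annulus theorem \cite{FQ}). Extending by the identity of $\cptwo$ gives a self-homeomorphism of $\X_{p,q}$ that takes $S_j$ to $S_k$ and acts trivially on $H_2$. By {\bf e)} again, it is topologically isotopic to the identity.
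\end{proof}

\section{Dual spheres and the proofs of Theorems \ref{T:spheres} and \ref{T:stable}}

Let $X$, $S$, $T$ and $\xi$ be as in Theorem \ref{T:stable}. Write $Z=X\cs\sss$, and let $A=S^2\times\mathrm{pt}$ and $B=\mathrm{pt}\times S^2$ be the factors of the new summand, with $A\cdot B=1$.

\begin{lemma}\label{L:dual}
The sphere $S\subset Z$ has a dual $G_S$ that meets $A$ transversely in one point and represents the class $\xi+[B]-\frac12(\xi\cdot\xi)[A]$.
\end{lemma}

\begin{proof}
The meridian of $S$ is null-homotopic in $X-S$, so there is a map of a sphere into $X$ that meets $S$ once, transversely and positively. Its class differs from $\xi$ by a class orthogonal to $[S]$, which therefore comes from $H_2(X-S)\cong\pi_2(X-S)$. After adding such a class and using general position, we have an immersed sphere representing $\xi$ that meets $S$ once and misses the ball used to form $Z$. Tube it to $B$. This gives an immersed sphere $\Sigma\subset Z$, with transverse double points, that meets each of $S$ and $A$ transversely in one point.

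Remove the double points by the Norman trick. For each of them take a separate parallel copy $A'$ of $A$, and an arc in $\Sigma$ that runs along one sheet from the double point to $\Sigma\cap A'$. Then tube the other sheet to $A'$, using the normal circle bundle of $\Sigma$ over the arc. The arcs can be chosen disjoint, with interiors missing the double points, $S$, $A$ and the copies of $A$. The result is an embedded sphere that still meets $S$ and $A$ once each. Its class is $\xi+[B]+\ell[A]$ for some integer $\ell$.

A further parallel copy of $A$, with either orientation, meets this sphere once and misses $S$ and $A$. Adding it and smoothing the intersection point changes $\ell$ by $\pm1$ and retains the other properties. So we may take $\ell=-\frac12(\xi\cdot\xi)$. The self-intersection $\xi\cdot\xi+2\ell$ is then zero, and the normal bundle is trivial.
\end{proof}

\subsection*{Proof of Theorem \ref{T:stable}}

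Apply Lemma \ref{L:dual} to $S$ and to $T$, with the same $\xi$. The resulting spheres $G_S$ and $G_T$ are homologous, and $A$ is a dual of both. By Proposition \ref{P:bulb} and isotopy extension, there is a diffeomorphism $\varphi$ of $Z$, isotopic to the identity, with $\varphi(G_S)=G_T$.

Now $\varphi(S)$ and $T$ are homologous, and $G_T$ is a dual of both. By Proposition \ref{P:bulb} again, $\varphi(S)$ is isotopic to $T$. Hence so is $S$. \qed

\subsection*{Proof of Theorem \ref{T:spheres}}

The spheres $S_k$ of Proposition \ref{P:examples} have self-intersection $h\cdot h=1$. They are topologically isotopic, and no two are related by a diffeomorphism, so no two are smoothly isotopic in $\X_{p,q}$. Let $e$ be the class of a line in one of the $\cptwobar$ summands. Then $\xi=h+e$ has square zero and $\xi\cdot h=1$. By Theorem \ref{T:stable}, any two of the $S_k$ are isotopic in $\X_{p,q}\cs\sss$. \qed

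\end{document}
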